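\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{reduce}{Rule}

\newcommand{\opt}{\operatorname{opt}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\ins}{\operatorname{ins}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\eps}{\varepsilon}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}
\newcommand{\hcd}{\textsc{Highly Connected Deletion}\xspace}
\newcommand{\hce}{\textsc{Highly Connected Editing}\xspace}
\newcommand{\hcs}{\textsc{Isolated Highly Connected Subgraph}\xspace}
\newcommand{\seed}{\textsc{Seeded Highly Connected Edge Deletion}\xspace}
\newcommand{\problem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{.96\textwidth}
#1\\ \textbf{Instance:} #2\\ \textbf{Task:} #3\end{minipage}}\par\medskip}

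\begin{document}
\title{Tight Kernelization and Approximation Bounds for Partitioning Graphs into Highly Connected Clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph on $n$ vertices is highly connected if its edge connectivity exceeds $n/2$. This cluster model comes from the HCS algorithm of Hartuv and Shamir, which may delete far more edges than necessary. \hcd asks whether $k$ deletions suffice to make every component highly connected. It is known to have a kernel with $O(k^{3/2})$ vertices.

We determine both the approximability and the compressibility of this problem, up to an arbitrarily small $\eps$ in the exponent. It is NP-hard to approximate within a factor $n^{1-\eps}$ or $\opt^{1-\eps}$, so the worst-case ratio of HCS is essentially the best possible. Instances can be compressed to $O(k^{5/2})$ bits, but not to $O(k^{5/2-\eps})$ bits unless $\collapse$. Under the same assumption there is no kernel with a linear number of vertices, and the exponent $3/2$ is optimal among kernels that keep the parameter in $O(k)$. Both obstacles disappear when edges may also be inserted: \hce has a kernel with $8k$ vertices and a constant-factor approximation. Finally, we list all highly connected vertex sets with at most $k$ outgoing edges in optimal time $O^*(2^{O(\sqrt k)})$. This improves two subexponential algorithms of Bliznets and Karpov.
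\end{abstract}

\section{Introduction}

In graph-based clustering one wants to split a graph into dense parts while losing few edges. If the parts must be cliques, the problem is \textsc{Cluster Deletion}. It is NP-hard, but much can be done in polynomial time: there is a $2$-approximation~\cite{VGW}, and a kernel whose number of vertices is linear in the number of deletions~\cite{CK}. Real clusters are rarely cliques, so it is natural to ask whether such guarantees survive when the notion of a cluster is relaxed. We refer to~\cite{CDFG} for a survey of edge modification problems.

We study the relaxation of Hartuv and Shamir~\cite{HS}. A graph on $n\ge2$ vertices is \emph{highly connected} if every cut has more than $n/2$ edges. Equivalently, every vertex has degree more than $n/2$~\cite{Cha}. As usual, a single vertex also counts as highly connected and stands for an unclustered object. The HCS algorithm of~\cite{HS} splits a graph along minimum cuts until all pieces are highly connected. It has been used widely on biological data. However, it can delete $\Omega(k^2)$ edges where $k$ would do, and this led H\"uffner, Komusiewicz, Liebtrau and Niedermeier~\cite{HKLN} to the following problem.

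\problem{\hcd}{A graph $G=(V,E)$ and an integer $k$.}{Decide whether every component can be made highly connected by deleting at most $k$ edges.}

They proved that the problem is NP-hard, and they gave a kernel with $10k^{3/2}$ vertices and an $O^*(81^k)$ time algorithm. Bliznets and Karpov~\cite{BK} reduced the time to $O^*(3^k)$. These results leave two basic questions open. Can a polynomial-time algorithm come substantially closer to the optimum than HCS? Can the kernel be made linear, as it can for cliques? Komusiewicz, Nichterlein and Niedermeier~\cite{KNN} name better kernelization as a direction for research. They also point out that other modification operations are unexplored for this model. The most natural variant is the following.

\problem{\hce}{A graph $G=(V,E)$ and an integer $k$.}{Decide whether every component can be made highly connected by at most $k$ edge deletions and insertions.}

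Two problems about a single cluster were introduced by H\"uffner, Komusiewicz and Sorge~\cite{HKS}.

\problem{\hcs}{A graph $G=(V,E)$ and integers $k$ and $s$.}{Decide whether some $s$ vertices induce a highly connected graph with at most $k$ edges to the rest of $G$.}

\problem{\seed}{A graph $G=(V,E)$, a set $S\subseteq V$, and integers $a$ and $k$.}{Decide whether at most $k$ deletions can leave one highly connected component on $|S|+a$ vertices that contains $S$, with all other vertices isolated.}

Bliznets and Karpov~\cite{BK} solved them in time $O^*(k^{O(k^{2/3})})$ and $O^*(k^{O(\sqrt k)})$, respectively.

\medskip
\textbf{Our results:} Our main results, Theorems~\ref{thm:approx} and~\ref{thm:kernel}, answer both questions about \hcd negatively and give tight exponents. In particular, the optimal compression exponent is $5/2$. We know of no earlier edge modification problem for which this exponent, with respect to the number of modifications, was shown to be a non-integer. The lower bounds assume only $\mathrm P\ne\mathrm{NP}$ and $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$, respectively. They do not use the Exponential Time Hypothesis, which has recently been challenged (see~\cite{KPSXZ}).

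We then show how to avoid these lower bounds. \hce has a linear-vertex kernel and a constant-factor approximation (Theorems~\ref{thm:editkernel} and~\ref{thm:editapprox}). A constant factor is also possible with deletions alone, if the output clusters need only have minimum degree more than $(\frac12-\eps)$ times their size (Corollary~\ref{cor:slack}). Finally, Theorem~\ref{thm:list} speeds up both single-cluster problems. Table~\ref{tab:res} gives a summary.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Problem & Previous result & Our result\\ \hline
Deletion, approximation & HCS has ratio $\Omega(n)$ & ratio $O(n)$; ratio $n^{1-\eps}$ is NP-hard\\ \hline
Deletion, size in bits & -- & $O(k^{5/2})$; no $O(k^{5/2-\eps})$\\ \hline
Deletion, kernel vertices & $10k^{3/2}$ & no $O(k^{3/2-\eps})$ with parameter $O(k)$\\
 & & no $O(k^{5/4-\eps})$ with any parameter\\ \hline
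Editing & -- & $8k$ vertices; constant ratio\\ \hline
Isolated subgraph & $O^*(k^{O(k^{2/3})})$ & $O^*(2^{O(\sqrt k)})$\\ \hline
Seeded deletion & $O^*(k^{O(\sqrt k)})$ & $O^*(2^{O(\sqrt k)})$\\ \hline
\end{tabular}
\caption{Results}\label{tab:res}
\end{table}

\section{Bounds for partitioning}

Graphs are simple, $n=|V|$, and $O^*$ hides factors polynomial in $n$. For $X\subseteq V$ let $\partial(X)=|E(X,V\setminus X)|$. A set is highly connected if it induces a highly connected graph. A \emph{clustering} is a partition of $V$ into highly connected sets, and its \emph{cost} is the number of edges between different sets. We write $\opt(G)$ for the minimum cost. Deleting an edge inside a cluster never helps, so \hcd asks whether $\opt(G)\le k$. By the degree condition, every edge of a highly connected graph lies in a triangle.

\begin{theorem}\label{thm:approx}
The HCS algorithm approximates $\opt(G)$ within a factor $O(\min\{n,\opt(G)\})$. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time algorithm approximates it within a factor $\max\{n,\opt(G)\}^{1-\eps}$, for any $0<\eps<1$.
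\end{theorem}

A \emph{compression} of size $f(k)$ is a polynomial-time many-one reduction to some fixed language that maps $(G,k)$ to a string of at most $f(k)$ bits.

\begin{theorem}\label{thm:kernel}
\hcd has a compression of size $O(k^{5/2})$. Unless $\collapse$, for every $\eps>0$ it has
\begin{enumerate}[i)]
\item no compression of size $O(k^{5/2-\eps})$, even one that only has to distinguish $\opt(G)\le k$ from $\opt(G)>gk$ for a fixed integer $g\ge1$;
\item no kernel with $O(k^{3/2-\eps})$ vertices and output parameter $O(k)$;
\item no kernel with $O(k^{5/4-\eps})$ vertices.
\end{enumerate}
\end{theorem}

\subsection{\hcd: upper bounds}

The upper bounds are short consequences of the behaviour of minimum cuts and of the known kernel. A \emph{min-cut decomposition} of $G$ starts with $V$ and recursively splits each set $X$ with $|X|\ge2$ along a minimum cut of $G[X]$, which may have no edges. It consists of $2n-1$ sets and is computed in polynomial time. HCS is the same process, except that it returns a highly connected set instead of splitting it.

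\begin{lemma}\label{lem:split}
Let $C\ne\varnothing$. If every cut of $G[C]$ has more than $\partial(C)$ edges, then $C$ occurs in every min-cut decomposition. If $C$ is highly connected and $\partial(C)\le|C|/2$, then HCS returns $C$.
\end{lemma}
\begin{proof}
For $X\supsetneq C$, the cut $(C,X\setminus C)$ of $G[X]$ has at most $\partial(C)$ edges. So a minimum cut of $G[X]$ does not split $C$, which proves the first claim. Under the hypothesis of the second claim the first one applies, and the same cut shows that no $X\supsetneq C$ is highly connected.
\end{proof}

\begin{lemma}\label{lem:hcs}
If $\opt(G)=k$, then HCS deletes at most $k(1+2\min\{n,2k\})$ edges.
\end{lemma}
\begin{proof}
Fix an optimal clustering. HCS returns each of its clusters $C$ with $\partial(C)\le|C|/2$. Any other cluster has $|C|<2\partial(C)\le2k$, and so it spans at most $|C|^2/2\le\partial(C)\min\{n,2k\}$ edges. The values $\partial(C)$ sum to $2k$.
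\end{proof}

\begin{lemma}\label{lem:encode}
An instance $(G,k)$ with $k\ge1$ can be replaced in polynomial time by an equivalent instance described by $O(nk+k^2\log n)$ bits.
\end{lemma}
\begin{proof}
Run HCS. If it deletes more than $k(1+4k)$ edges, the answer is \texttt{NO} by Lemma~\ref{lem:hcs}. Suppose that it returns a set $C$ with $|C|>2k$. A clustering of cost at most $k$ cannot split $C$, so it has a cluster $C'\supseteq C$. As $\partial(C')\le k<|C'|/2$, HCS returns $C'$, and hence $C'=C$. We may therefore remove all such sets and subtract from $k$ the number of edges that leave at least one of them. If the result is negative, the answer is \texttt{NO}.

The remaining graph is partitioned into sets of size at most $2k$, with $O(k^2)$ edges between them. Number the vertices so that these sets are intervals. Their sizes and adjacency matrices take $O(nk)$ bits, and the other edges take $O(k^2\log n)$ bits.
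\end{proof}

\begin{lemma}[\cite{HKLN}]\label{lem:known}
An instance $(G,k)$ can be reduced in polynomial time to an equivalent instance $(G',k')$ with $k'\le k$ and at most $10k^{3/2}$ vertices.
\end{lemma}

Lemma~\ref{lem:hcs} gives the upper bound of Theorem~\ref{thm:approx}. Lemma~\ref{lem:known} followed by Lemma~\ref{lem:encode} gives that of Theorem~\ref{thm:kernel}.

\subsection{\hcd: lower bounds}

All lower bounds come from one construction. Ignoring small factors, it has $\sqrt k$ highly connected blocks with $k$ vertices each, and the adjacency matrix of a block stores $k^2$ formulas. A complete bipartite graph on $\sqrt k$ further vertices needs one more vertex to become highly connected, and it must take this vertex from a block. The block can recover from the loss, by giving up a few more vertices, exactly when one of its formulas is satisfiable. Thus one instance expresses the disjunction of $k^{5/2}$ formulas.

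We first pass from formulas to inequalities. A \emph{system} is a list of inequalities $\sum_{j=1}^r c_jx_j\ge0$ with coefficients $c_j\in\{-1,0,1\}$ and variables $x_j\in\{0,1\}$. The zero vector is always a solution. A solution is \emph{active} if $x_1=1$. The next lemma arranges instances in a table, an idea of Dell and Marx~\cite{DM}; see also Jansen and Pieterse~\cite{JP}.

\begin{lemma}\label{lem:system}
Given $Q^2$ CNF formulas with $s$ variables and $s$ clauses each, one can construct in polynomial time a system with $1+2Q+2sQ$ variables and $4+3sQ$ inequalities that has an active solution if and only if some formula is satisfiable. Every active solution has exactly $s+3$ ones.
\end{lemma}
\begin{proof}
Call the formulas $\varphi_{a,b}$ for $1\le a,b\le Q$, and assume that they use the same $s$ variables. Let $K_{a,b,j}$ be the set of literals in the $j$th clause of $\varphi_{a,b}$. The variables of the system are $x_1$, all $\alpha_a$ and $\beta_b$, and $y_{a,\ell}$ for each $a$ and each of the $2s$ literals $\ell$. The constraints are
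\begin{align*}
&\textstyle\sum_a\alpha_a=x_1,\qquad\sum_b\beta_b=x_1,\\
&y_{a,v}+y_{a,\neg v}=\alpha_a &&\text{for every $a$ and every formula variable $v$},\\
&\textstyle\sum_a\sum_{\ell\in K_{a,b,j}}y_{a,\ell}\ge\beta_b &&\text{for every $b$ and every $1\le j\le s$}.
\end{align*}
Each equation is written as two inequalities. If $x_1=1$, the first line selects one index $a$ and one index $b$. The second line says that the values $y_{a,\ell}$ describe a truth assignment and that all other $y$-variables vanish. The third line then says that this assignment satisfies $\varphi_{a,b}$.
\end{proof}

The central step realizes a system by the degree conditions of a single cluster.

\begin{lemma}\label{lem:block}
Consider a system with $r$ variables and $h$ inequalities. Let $\mu=3r+h$ and let $R\ge1$ be an integer. In time polynomial in $\mu R$ one can construct a graph $H$ with $8\mu R\le|V(H)|\le10\mu R$ and a vertex $z$ of $H$ with the following properties.
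\begin{enumerate}[i)]
\item $H$ is highly connected. If there is an active solution with $\ell$ ones, then $H-T$ is highly connected for some set $T\ni z$ of size $2\ell$.
\item If $H-T$ is highly connected for some set $T\ni z$ with $|T|<R$, then there is an active solution.
\item Every partition of $V(H)$ with fewer than $\mu R^2$ edges between its parts has a part that misses fewer than $R$ vertices of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W$ consist of a vertex $o$ and of the \emph{pairs} $U_j=\{u_j,u'_j\}$ and $W_j=\{w_j,w'_j\}$ for $1\le j\le r$. Then $|W|=4r+1\le2\mu$. Put $z=u_1$. For $x\in\{0,1\}^r$ let $T_x$ be the union of the pairs $U_j$ with $x_j=1$.

A \emph{test} consists of disjoint sets $P,M\subseteq W$ such that $W\setminus(P\cup M)$ is a union of pairs. A set $X\subseteq W$ \emph{passes} the test $(P,M)$ if $|X\cap P|>|X\cap M|$. For each $j$ we take the three tests
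\[
(\{o,u_j\},\{u'_j\}),\qquad(\{o,u'_j\},\{u_j\}),\qquad(W_j,\{o\}).
\]
For each inequality $\sum_jc_jx_j\ge0$ we take the test
\[
P=\{o\}\cup\bigcup_{c_j=1}W_j\cup\bigcup_{c_j=-1}U_j,\qquad
M=\bigcup_{c_j=1}U_j\cup\bigcup_{c_j=-1}W_j.
\]
This gives $\mu$ tests $(P_i,M_i)$. We claim that
\begin{equation}\label{eq:tests}
X\text{ passes all tests}\iff X=W\setminus T_x\text{ for a solution }x.
\end{equation}
Indeed, $X$ passes the first two tests for $j$ exactly when $o\in X$ and $X$ contains both or neither of $u_j,u'_j$. It then passes the third exactly when $W_j\subseteq X$. So these $3r$ tests say that $X=W\setminus T_x$ for some $x\in\{0,1\}^r$. For such a set, the test of an inequality has $|X\cap P|-|X\cap M|=1+2\sum_jc_jx_j$. This is positive exactly when the inequality holds, and~\eqref{eq:tests} follows.

Now we define $H$. Take a complete bipartite graph with sides
\[
A=A_0\sqcup A_1\sqcup\dots\sqcup A_\mu,\qquad B=B_0\sqcup B_1\sqcup\dots\sqcup B_\mu,
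\]
where $|A_0|=|B_0|=3\mu R$ and $|A_i|=|B_i|=R$ for $i\ge1$. Add $W$ as an independent set and join it completely to $A_0\cup B_0$. For $i\ge1$, let $Z_i$ and $Z'_i$ be the sets of unprimed and primed vertices of $W\setminus(P_i\cup M_i)$. Join $A_i$ completely to $P_i\cup Z_i$, and $B_i$ completely to $P_i\cup Z'_i$. The graph has $8\mu R+|W|\le10\mu R$ vertices.

$i)$ Let $x$ be any solution, $X=W\setminus T_x$, and $S=A\cup B\cup X$. We check the degrees in $H[S]$. A vertex of $X$ has degree at least $6\mu R>|S|/2$. A vertex of $A_0\cup B_0$ has degree $4\mu R+|X|>|S|/2$, since $o\in X$. For $i\ge1$ we have $|X\cap Z_i|=|X\cap Z'_i|$. So every $v\in A_i\cup B_i$ satisfies
\[
2\deg_{H[S]}(v)-|S|=|X\cap P_i|-|X\cap M_i|>0
\]
by~\eqref{eq:tests}. Thus $H-T_x$ is highly connected. Apply this to the zero solution and to an active solution.

$ii)$ Let $S=V(H)\setminus T$ and $X=S\cap W$. Fix $i\ge1$. As $|T|<R$, there are vertices $a\in A_i\cap S$ and $b\in B_i\cap S$. Each vertex of $P_i$ is adjacent to both of them, each vertex of $M_i$ to neither, and every other vertex of $H$ to exactly one. Hence
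\[
|X\cap P_i|-|X\cap M_i|=\deg_{H[S]}(a)+\deg_{H[S]}(b)-|S|>0.
\]
By~\eqref{eq:tests}, $X=W\setminus T_x$ for a solution $x$. It is active because $z\notin X$.

$iii)$ Call an edge \emph{cut} if it joins different parts. The set $A_0$ is independent and has $3\mu R$ vertices, so some $a\in A_0$ is incident with fewer than $R/3$ cut edges. The part $S$ containing $a$ misses fewer than $R/3$ vertices of $N(a)=B\cup W$. In particular $|S\cap B_0|\ge2\mu R$, so some $b\in S\cap B_0$ is incident with fewer than $R/2$ cut edges. Then $S$ misses fewer than $R/2$ vertices of $A\subseteq N(b)$, and fewer than $R$ vertices in total.
\end{proof}

\begin{lemma}\label{lem:compose}
Given $q^5$ CNF formulas with $s$ variables and $s$ clauses each, and an integer $R\ge1$, one can construct in time polynomial in $q,s,R$ a graph $G$ and an integer $k\le1804s^2q^2R$ with $|V(G)|\le qk$ such that the following holds. If some formula is satisfiable, then $\opt(G)\le k$. Otherwise $\opt(G)\ge kR/(82s)$.
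\end{lemma}
\begin{proof}
Divide the formulas into $q$ groups of size $q^4$. Apply Lemma~\ref{lem:system} with $Q=q^2$, and then Lemma~\ref{lem:block}, to each group. We obtain disjoint graphs $H_1,\dots,H_q$ with vertices $z_1,\dots,z_q$. They share the value $\mu=7+6q^2+9sq^2$, and
\[
9q^2\le\mu\le22sq^2.
\]
Let $L=\lceil\sqrt\mu\,\rceil R\le2\sqrt\mu R$. To form $G$, add a copy of $K_{L,L}$ on a new vertex set $D$, and join every $z_i$ to all of $D$. Put $k=82s\mu R$. Then $k\le1804s^2q^2R$ and $|V(G)|\le10q\mu R+2L\le qk$.

Suppose that group $i$ contains a satisfiable formula. By Lemmas~\ref{lem:system} and~\ref{lem:block}(i), $H_i-T$ is highly connected for a set $T\ni z_i$ of size $2(s+3)\le8s$. The set $D\cup\{z_i\}$ is highly connected too, since it has $2L+1$ vertices and minimum degree $L+1$. Take as clusters $V(H_i)\setminus T$, the set $D\cup\{z_i\}$, the single vertices of $T\setminus\{z_i\}$, and all $V(H_j)$ with $j\ne i$. As $q\le\sqrt\mu/3$, the cost is at most
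\[
|T|\cdot10\mu R+2Lq\le80s\mu R+\tfrac43\mu R\le k.
\]

Conversely, consider a clustering of cost less than $kR/(82s)=\mu R^2$. By Lemma~\ref{lem:block}(iii), for each $i$ some cluster $S_i$ misses fewer than $R$ vertices of $H_i$. Thus $|S_i|>7\mu R$. A vertex of $D$ has degree $L+q\le3\mu R<|S_i|/2$ in $G$, so $S_i\cap D=\varnothing$. Since $G[S_i]$ is connected and $H_i$ is a component of $G-D$, we get $S_i\subseteq V(H_i)$.

The graph $G[D]$ has $L^2\ge\mu R^2$ edges, so one of them lies inside a cluster. It lies in a triangle of that cluster. As $G[D]$ is bipartite, the third vertex of the triangle is some $z_i$. This cluster meets $D$, so it is not $S_i$, and hence $z_i\notin S_i$. Lemma~\ref{lem:block}(ii) with $T=V(H_i)\setminus S_i$ gives an active solution. So group $i$ contains a satisfiable formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Only the lower bound remains. Take a 3-CNF formula and pad it with unused variables and tautological clauses so that it has $s$ of each. Apply Lemma~\ref{lem:compose} with $q=1$ and $R=(2\cdot10^5s^3)^{\lceil1/\eps\rceil}$. Then $n\le k$ and
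\[
k^{1-\eps}\le1804s^2R^{1-\eps}\le\frac{1804R}{2\cdot10^5s}<\frac R{82s}.
\]
If the formula is satisfiable, an algorithm with the stated ratio finds a clustering of cost at most $k^{2-\eps}<kR/(82s)$. Otherwise no such clustering exists. So the algorithm decides 3-SAT in polynomial time.
\end{proof}

For Theorem~\ref{thm:kernel} we use a special case of the complementary witness lemma of Dell and van Melkebeek, which builds on work of Fortnow and Santhanam~\cite{FS}.

\begin{lemma}[\cite{DvM}]\label{lem:cw}
Let $t$ be a polynomial with positive integer values. Suppose that a polynomial-time algorithm maps every list of $t(s)$ 3-CNF formulas of length at most $s$ to a string of $O(t(s))$ bits, and that this string lies in a fixed language if and only if some formula is satisfiable. Then $\collapse$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Only the lower bounds remain, and we may assume $\eps<1/2$.

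$i)$ Put $q=s^{\lceil4/\eps\rceil}$ and $t(s)=q^5$. Given $t(s)$ formulas of length at most $s$, pad them as above and apply Lemma~\ref{lem:compose} with $R=83gs$. Then $k=O(s^3q^2)$. We have $\opt(G)\le k$ if some formula is satisfiable, and $\opt(G)>gk$ otherwise. The assumed compression outputs
\[
O(k^{5/2-\eps})=O(s^{15/2}q^{5-2\eps})=O(q^5)
\]
bits, because $q^{2\eps}\ge s^8$. Now Lemma~\ref{lem:cw} applies.

$ii)$ Such a kernel, followed by Lemma~\ref{lem:encode}, is a compression of size $O(k^{5/2-\eps}+k^2\log k)=O(k^{5/2-\eps})$.

$iii)$ The output parameter can be capped at the number of edges. The adjacency matrix and the parameter then take $O(k^{5/2-2\eps})$ bits.
\end{proof}

\subsection{\hce}

The construction above exploits the fact that a cluster can collapse after losing one vertex. With insertions such a loss can always be repaired cheaply.

Let $\ed(G)$ be the minimum number of edits that make every component of $G$ highly connected. Let $\ins(C)$ be the minimum number of insertions that make $G[C]$ highly connected; it is $\infty$ if $|C|=2$. Computing $\ins(C)$ means finding a smallest subgraph of the complement of $G[C]$ with given lower bounds on the degrees. This takes polynomial time~\cite{Gab}. For $v\in C$ with $|C|\ge2$, define the \emph{deficiency}
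\[
\df_C(v)=\max\{0,\ \lfloor|C|/2\rfloor+1-|N(v)\cap C|\}.
\]
Put $\df_C(v)=0$ if $|C|=1$, and let $\df(C)=\sum_{v\in C}\df_C(v)$.

\begin{lemma}\label{lem:def}
We have $\ed(G[C])\le\df(C)$. If $v\in C'\subseteq C$, then $\df_{C'}(v)\le\df_C(v)+|N(v)\cap(C\setminus C')|$.
\end{lemma}
\begin{proof}
If $|C|\ge3$, then $\lfloor|C|/2\rfloor+1\le|C|-1$. So a vertex of positive deficiency has a non-neighbour in $C$, and joining the two decreases $\df(C)$. If $|C|=2$, at most one deletion is needed and $\df(C)\ge2$. Smaller sets need no edits. The second claim holds because the required degree in $C'$ is at most that in $C$.
\end{proof}

\begin{theorem}\label{thm:editkernel}
\hce has a kernel with at most $8k$ vertices and can be solved in time $2^{O(k)}+n^{O(1)}$.
\end{theorem}
\begin{proof}
We use one rule. It is in the spirit of the cut-based rules of Cao and Chen for \textsc{Cluster Editing}~\cite{CC} and of those in~\cite{HKLN}.

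\begin{reduce}\label{rule}
If $C\ne\varnothing$ and $\partial(C)+\ins(C)\le|C|/4$, replace $(G,k)$ by $(G-C,\ k-\partial(C)-\ins(C))$. Answer \texttt{NO} if the parameter becomes negative.
\end{reduce}

Let $C$ be such a set and put $b=\partial(C)$. The number of edges in any cut of $G[C]$ is greater than
\begin{equation}\label{eq:cut}
|C|/2-\ins(C)\ge2b+\ins(C).
\end{equation}
By Lemma~\ref{lem:split}, $C$ occurs in every min-cut decomposition. So the rule can be applied exhaustively in polynomial time.

For correctness we show $\ed(G)=\ed(G-C)+b+\ins(C)$. The inequality $\le$ is clear. Let $G^*$ be an optimally edited graph. Let $e_{\rm in}$, $e_\times$ and $e_{\rm out}$ count the edited pairs with two, one and no vertices in $C$. The number $b^*$ of edges of $G^*$ leaving $C$ is at most $b+e_\times$. Let $\rho$ be the sum of $\df(D\setminus C)$ over the components $D$ of $G^*$, with deficiencies measured in $G^*$. Lemma~\ref{lem:def} gives $\ed(G-C)\le e_{\rm out}+\rho$ and $\rho\le b^*$. It therefore suffices to prove
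\begin{equation}\label{eq:goal}
\rho+b+\ins(C)\le e_{\rm in}+e_\times.
\end{equation}

\textbf{Case 1:} $C$ meets several components of $G^*$. Then $e_{\rm in}\ge2b+\ins(C)$ by~\eqref{eq:cut}. Together with $\rho\le b+e_\times$, this gives~\eqref{eq:goal}.

\textbf{Case 2:} $C$ is a component of $G^*$. Then $\rho=0$, $e_\times=b$ and $e_{\rm in}\ge\ins(C)$.

\textbf{Case 3:} $C$ is a proper subset of a component $D$. Put $h=\lfloor|C|/2\rfloor$. The degree required in $D\setminus C$ is smaller than that in $D$ by at least $h$. So a vertex $v\in D\setminus C$ with $t_v$ edges of $G^*$ to $C$ has deficiency at most $\max\{0,t_v-h\}$ in $D\setminus C$. Since $\sum_vt_v=b^*>|D|/2\ge h$, we obtain $\rho\le b^*-h\le b+e_\times-h$. Also $2b+\ins(C)\le h$, because the left side is an integer not exceeding $|C|/2$. This gives~\eqref{eq:goal}.

Suppose that Rule~\ref{rule} does not apply and $\ed(G)\le k$. Summing over the components $C$ of an optimally edited graph gives
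\[
n=\sum_C|C|\le4\sum_C\bigl(\partial(C)+\ins(C)\bigr)\le8k.
\]
So we may reject larger reduced instances. Finally, $\ed(G)$ is the minimum of $\sum_C(\partial(C)/2+\ins(C))$ over all partitions of $V$. Dynamic programming over subsets computes it on the kernel in time $2^{O(k)}$.
\end{proof}

\begin{theorem}\label{thm:editapprox}
\hce has a deterministic polynomial-time $390$-approximation.
\end{theorem}

We have not optimized the constant. Give each set $Y\subseteq V$ the weight $\omega(Y)=3\partial(Y)+\df(Y)$. We first find a small family of sets that contains a light cover of $V$, and then turn a fractional cover into a partition. The first step recovers a cluster from a sample, a standard idea for dense instances (see, e.g.,~\cite{GG}). The second is a deterministic form of Kleinberg--Tardos rounding~\cite{KT}, as used for the cluster LP of correlation clustering~\cite{CCLLNV}.

Let $\mathcal F$ consist of all singletons and all sets
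\begin{equation}\label{eq:cand}
Y=\{u\in V:\ |N(u)\cap X|\ge s/4\text{ and }\deg(u)\le9s/8\},\qquad X=N(v_1)\cup\dots\cup N(v_4),
\end{equation}
where $v_1,\dots,v_4\in V$ and $s\in\{1,\dots,n\}$. It has $O(n^5)$ members.

\begin{lemma}\label{lem:cover}
$V$ can be covered by members of $\mathcal F$ of total weight at most $390\ed(G)$.
\end{lemma}
\begin{proof}
Let $G^*$ be an optimally edited graph, and let $c_v$ be the number of edited pairs containing $v$. Then $\sum_vc_v=2\ed(G)$. Fix a component $C$ of $G^*$ and put $s=|C|$ and $c=\sum_{v\in C}c_v$. It suffices to cover $C$ with weight at most $195c$. Note that $\partial(C)\le c$, and that $\deg(v)\le s-1+c_v$ for $v\in C$.

If $s=1$ or $c>s^2/64$, we use singletons. Their weight is at most $3(s(s-1)+c)\le195c$.

Otherwise $s\ge3$ and $c\le s^2/64$. Choose $v_1,\dots,v_4\in C$ independently and uniformly. The union of their neighbourhoods in $G^*$ lies in $C$ and misses each vertex of $C$ with probability at most $1/16$. It differs from $X$ in at most $\sum_ic_{v_i}$ vertices, and this sum has expectation $4c/s\le s/16$. Hence some choice has $|X\triangle C|\le s/8$. Let $Y$ be the corresponding set~\eqref{eq:cand}.

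A vertex $u\in C\setminus Y$ has degree more than $9s/8$ or has fewer than $3s/8$ neighbours in $C$. Either way $c_u>s/8$. A vertex of $Y\setminus C$ has at least $s/8$ neighbours in $C$. So both $C\setminus Y$ and $Y\setminus C$ have size at most $8c/s\le s/8$. It follows that
\[
\sum_{u\in C\setminus Y}\deg(u)\le9c,\qquad\sum_{u\in Y\setminus C}\deg(u)\le9c,\qquad\partial(Y)\le\partial(C)+18c\le19c.
\]
For $u\in Y\cap C$ we have $\df_Y(u)\le c_u+|Y\triangle C|\le c_u+16c/s$. For $u\in Y\setminus C$ we have $\df_Y(u)\le9s/16+1\le s$. Thus $\df(Y)\le17c+8c=25c$. The set $Y$ and the singletons of $C\setminus Y$ cover $C$ with weight at most $57c+25c+27c\le195c$.
\end{proof}

\begin{lemma}\label{lem:round}
Let $(x_Y)_{Y\in\mathcal F}$ be nonnegative rationals with $\sum_{Y\ni v}x_Y\ge1$ for every $v$. In polynomial time one can find a partition $C_1\sqcup\dots\sqcup C_\ell$ of $V$, with $\kappa$ edges between its parts, such that $\kappa+\sum_i\df(C_i)\le\sum_Yx_Y\omega(Y)$.
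\end{lemma}
\begin{proof}
For $U\subseteq V$ put
\[
\omega_U(Y)=3|E(U\cap Y,U\setminus Y)|+\sum_{v\in U\cap Y}\df_Y(v),\qquad\Phi(U)=\sum_Yx_Y\omega_U(Y).
\]
Then $\Phi(U)$ is a sum of nonnegative prices of the vertices and edges of $G[U]$, and the prices do not depend on $U$. A vertex or edge disappears from $G[U]$ when we remove a set $Y$ that meets it. Such sets have total $x$-value at least $1$. Hence
\[
\sum_Yx_Y\bigl(\Phi(U)-\Phi(U\setminus Y)\bigr)\ge\Phi(U)=\sum_Yx_Y\omega_U(Y).
\]
Sets disjoint from $U$ contribute zero to both sides. So if $U\ne\varnothing$, some $Y$ meeting $U$ satisfies $\omega_U(Y)\le\Phi(U)-\Phi(U\setminus Y)$.

Start with $U=V$. While $U\ne\varnothing$, find such a set $Y_i$, put $C_i=U\cap Y_i$, and remove $C_i$ from $U$. Adding up the inequalities gives
\[
3\kappa+\sum_i\sum_{v\in C_i}\df_{Y_i}(v)\le\Phi(V)=\sum_Yx_Y\omega(Y).
\]
By Lemma~\ref{lem:def}, $\sum_i\df(C_i)$ exceeds the double sum by at most $2\kappa$.
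\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:editapprox}]
Use linear programming to find a fractional cover of $V$ by $\mathcal F$ of minimum weight. By Lemmas~\ref{lem:cover} and~\ref{lem:round} we obtain a partition with $\kappa+\sum_i\df(C_i)\le390\ed(G)$. Delete the edges between the parts and repair each part as in Lemma~\ref{lem:def}.
\end{proof}

\begin{corollary}\label{cor:slack}
For $0<\eps<1/2$ one can find in polynomial time a partition of $V$ with $O(\opt(G)/\eps^2)$ edges between its parts, in which every part $C$ with $|C|\ge2$ induces a graph of minimum degree more than $(\frac12-\eps)|C|$.
\end{corollary}
\begin{proof}
Start from the partition in the last proof, and note that $\ed(G)\le\opt(G)$. In a part $C$ of size $s\ge2$, let $B$ be the set of vertices with deficiency more than $\eps s/2$. If $|B|\le\eps s/2$, turn the vertices of $B$ into singletons. This cuts at most $s|B|\le2\df(C)/\eps$ edges, and the other vertices keep degree more than $s/2-\eps s$. Otherwise $\df(C)>\eps^2s^2/4$. Then we turn all of $C$ into singletons, which cuts at most $s^2/2\le2\df(C)/\eps^2$ edges.
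\end{proof}

For completeness we show that insertions do not make the problem polynomial.

\begin{theorem}
\hce is NP-hard.
\end{theorem}
\begin{proof}
First let $G$ be any graph without a cycle of length four, and write $e(C)=|E(G[C])|$. The value $\ed(G)$ is the minimum of $|E|-\sum_C(e(C)-\ins(C))$ over all partitions of $V$. We claim that $e(C)-\ins(C)\le|C|$, with equality exactly for triangles. This is clear for $|C|\le3$. For $s=|C|\ge4$, a highly connected graph on $C$ has at least $m_s=\lceil s(\lfloor s/2\rfloor+1)/2\rceil$ edges, so $e(C)-\ins(C)\le2e(C)-m_s$. Reiman's bound for graphs without 4-cycles~\cite{Rei} gives $e(C)\le\frac s4(1+\sqrt{4s-3})$. For $s=4,5,6,7$ we get $e(C)\le4,6,8,10$, while $m_s=6,8,12,14$. For $s\ge8$ we have $2\sqrt{4s-3}<s+3$, and so $2e(C)<s+s(s+1)/4\le s+m_s$. In all cases $2e(C)-m_s<s$. Thus $\ed(G)\le|E|-n$ if and only if $V$ can be partitioned into triangles.

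Now we reduce from \textsc{Exact Cover by 3-Sets}~\cite{GJ}. Let $J$ be the Heawood graph, which is cubic, bipartite, 3-connected and of girth six. Fix a vertex $p$ of $J$. For each triple take a copy of $J$ and identify the three edges at $p$ with the elements of the triple. The vertices of $G$ are the elements and the other edges of the copies. For each vertex other than $p$ in each copy, put a triangle on its three edges.

Each copy contributes a subgraph of the line graph of $J$. This subgraph has no 4-cycle and no further triangle, and in it the three elements are at distance at least five from each other. So $G$ has no 4-cycle and no further triangle either. A partition of $G$ into triangles selects, in each copy, vertices that cover every edge of $J-p$ exactly once. As $J-p$ is connected, they form one of its two colour classes. One class covers all three elements of the triple, and the other covers none. Hence $G$ has a partition into triangles if and only if an exact cover exists.
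\end{proof}

\section{Algorithms for finding a subgraph}

\subsection{\hcs}

\begin{theorem}\label{thm:list}
All highly connected sets $S$ with $\partial(S)\le k$ can be listed in time $O^*(2^{O(\sqrt k)})$. In particular, \hcs can be solved within this time.
\end{theorem}

For listing, the exponent is optimal. In a complete graph on $\lfloor2\sqrt k\rfloor$ vertices, every set of at least three vertices has to be listed.

Bliznets and Karpov~\cite{BK} guess a vertex of $S$ with few outside neighbours, together with its neighbourhood in $S$, and bound the number of guesses by the next inequality. We repeat this step until all of $S$ is known. The exponents then form a geometric series.

\begin{lemma}[\cite{FKPPV}]\label{lem:binom}
All nonnegative integers $a,b$ satisfy $\binom{a+b}{b}\le2^{2\sqrt{ab}}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Singletons are checked directly. By Lemma~\ref{lem:split}, HCS returns all desired sets of size at least $2k$. So fix a size $s$ with $3\le s<2k$, and put $\delta=\lfloor4k/s\rfloor$ and $r_i=\lfloor(3/4)^is\rfloor$.

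Let $S$ be a desired set of size $s$. Call a vertex of $S$ \emph{light} if it has at most $\delta$ neighbours outside $S$. At most $s/4$ vertices of $S$ are not light, so every vertex of $S$ has more than $s/4$ light neighbours. By averaging, for each $X\subseteq S$ some light vertex is adjacent to at least a quarter of $S\setminus X$. Start with $X_0=\varnothing$, choose such a vertex $v_i$ for $X_i$, and put $X_{i+1}=X_i\cup(N(v_i)\cap S)$. Then $|S\setminus X_i|\le r_i$. So $X_i=S$ once $r_i=0$, which takes $O(\log k)$ steps.

The algorithm branches over all possibilities for this sequence. There are $n$ choices for $v_0$. As $|X_1|>s/2$, every vertex of $S$ has a neighbour in $X_1$. At most $s+k<3k$ vertices of $G$ have a neighbour in $X_1$, and we discard branches in which this fails. Each later $v_i$ is therefore chosen from fewer than $3k$ vertices.

Given $X_i$ and $v_i$, we must split $N(v_i)\setminus X_i$ into at most $r_i$ vertices inside $S$ and at most $\delta$ vertices outside $S$. If this set has more than $r_i+\delta$ elements, we discard the branch. Otherwise we pad it with dummy elements to size $r_i+\delta$ and try all subsets of size $\delta$ as the outside part. By Lemma~\ref{lem:binom}, their number is at most
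\[
2^{2\sqrt{r_i\delta}}\le2^{4(3/4)^{i/2}\sqrt k}.
\]
Since $\sum_{i\ge0}4(3/4)^{i/2}<30$, there are at most $n(3k)^{O(\log k)}2^{30\sqrt k}=n2^{O(\sqrt k)}$ branches. We test the final set of each branch in polynomial time and remove duplicates.
\end{proof}

\subsection{\seed}

\begin{corollary}
\seed can be solved in time $O^*(2^{O(\sqrt k)})$.
\end{corollary}
\begin{proof}
The answer is \texttt{YES} exactly when some highly connected set $C\supseteq S$ has $|C|=|S|+a$ and $|E|-|E(G[C])|\le k$. Such a set has $\partial(C)\le k$, so it appears in the list of Theorem~\ref{thm:list}.
\end{proof}

\end{document}
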